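\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\usepackage[utf8]{inputenc}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}
\def\Sph{{\mathbb S}^{N-1}}
\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{defi}[theo]{\textbf{Definition}}
\newtheorem{rem}[theo]{\textbf{Remark}}
\numberwithin{equation}{section}

\title{Convergence to a terrace and a steady state in multistable reaction-diffusion equations with discontinuities in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the large-time behavior of all localized solutions of a multistable reaction-diffusion equation in $\R^N$, $N\ge2$, whose reaction term jumps at the stable states. After a finite time, the solution splits exactly into an expanding part and a compactly supported core. The expanding part converges to a terrace, with logarithmic delays and limiting angular shifts, even when several waves have the same speed. The core converges to a single steady state, made of finitely many radial bumps which may be nested, tangent and degenerate. The convergence of the core is proved under a non-resonance condition, which holds for every bistable reaction and for almost every position of the jumps in general.
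\end{abstract}

\section{Introduction}

This paper is concerned with the behavior as $t\to+\infty$ of the solutions of
\begin{equation}\label{eq:rd}
\partial_t u=\Delta u+f(u),\quad t>0,\ \ x\in\R^N,\qquad N\ge2,
\end{equation}
where $f$ has several stable zeros and jumps at each of them. Such reactions model harvested populations, and they allow a stable state to be reached in finite time~\cite{CKKP}. We work under the assumptions of Giletti and Kim~\cite{GK}. There are numbers $0=\theta_0<\theta_1<\dots<\theta_{2I}=1$ such that
\begin{equation}\label{H1}
\begin{array}{l}
f>0\ \text{ on } (-\infty,0) \text{ and on each } (\theta_{2i-1},\theta_{2i}),\\[2pt]
f<0\ \text{ on } (1,+\infty) \text{ and on each } (\theta_{2i-2},\theta_{2i-1}),
\end{array}\qquad i=1,\dots,I.
\end{equation}
Writing $\Theta=\{\theta_0,\theta_2,\dots,\theta_{2I}\}$ for the set of stable states, we assume that
\begin{equation}\label{H2}
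f\in C^1(\R\setminus\Theta),\qquad f \text{ and } f' \text{ are bounded on }\R\setminus\Theta,
\end{equation}
and that
\begin{equation}\label{H3}
f(\theta^-)>0>f(\theta^+)\quad\text{for all }\theta\in\Theta .
\end{equation}
We set $f=0$ on $\Theta$. The bistable case is $I=1$.

When $f$ is smooth, front-like solutions on the line are governed by a stacked family of traveling waves, called a propagating terrace~\cite{FM,DGM,Pol}. In higher dimension, the study of localized data has two sides. The first is the behavior on bounded sets. Under nondegeneracy assumptions on the zeros of $f$, compactly supported nonnegative data converge locally to a constant or to one radially decreasing ground state~\cite{BJP,DP}. The second is the behavior of the expanding fronts. A bistable front has a logarithmic delay~\cite{Uch} and a limiting shift which depends on the direction~\cite{RR}. Du and Matano~\cite{DM} proved that a multistable solution which converges locally to a constant approaches a radial terrace. When the speeds are distinct they obtained the delays up to bounded terms, which they expected to converge.

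Under \eqref{H1}--\eqref{H3}, well-posedness and some criteria for extinction and expansion were established in~\cite{CKKP}. The terrace was constructed in~\cite{GKK}, and it was shown in~\cite{GK} to attract monotone front-like data in dimension one.\medskip

Here we treat both sides of the problem in every dimension $N\ge2$, with no symmetry or monotonicity of the data and no assumption that invasion occurs. The jumps make the fronts easier to handle than in the smooth case, but they make the behavior on bounded sets harder. Ground states have compact support and the strong maximum principle fails. A steady state may therefore consist of many bumps, which lie side by side or on top of each other and may touch. Each bump can be translated, and its shape may be degenerate or belong to a continuum. The set of steady states has corners, there is no common center of symmetry, and the energy is not even $C^2$. One has to rule out that the bumps keep rearranging themselves forever.

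The closest result we know is that of Cort\'azar, del Pino and Elgueta~\cite{CDE}, who proved uniqueness of the limit for a rescaled porous medium equation with a power source. In that problem the compactly supported ground state is unique and the bumps are not nested. Our argument does not need to know the profiles, and it does not estimate the interaction of two tangent bumps. It rests on an inequality for the stress tensor of monotone envelopes of the solution. This inequality gives the direction of the contact forces, and it bounds the asymmetry of each bump linearly.

\section{Definitions and main results}

By a solution we mean a bounded function which belongs to $W^{1,2}_{q,loc}$ for all $q<\infty$, satisfies \eqref{eq:rd} almost everywhere, and takes its initial value in $L^1_{loc}$. Sub- and super-solutions are defined in the same way. We consider measurable data such that
\begin{equation}\label{eq:ini}
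0\le u_0\le1,\qquad \limsup_{|x|\to\infty}u_0(x)<\theta_1 .
\end{equation}
We first recall the existence of the terrace, stated with any stable state in place of $1$.

\begin{theo}[\cite{GKK}]\label{th:exist}
Let $p\in\Theta$, $p>0$. There are stable states $0=p_0<\dots<p_J=p$, speeds $c_1\ge\dots\ge c_J$, widths $\eta_j>0$ and functions $\phi_j\in C^{1,1}(\R)$ such that $\phi_j''+c_j\phi_j'+f(\phi_j)=0$ a.e., and
$$\phi_j=p_j \text{ on }(-\infty,0],\qquad \phi_j'<0\text{ on }(0,\eta_j),\qquad \phi_j=p_{j-1}\text{ on }[\eta_j,+\infty).$$
This family is unique. It is called the \textbf{propagating terrace} connecting $0$ and $p$.
\end{theo}

When $c_J>0$, and given functions $s=(s_1,\dots,s_J)$ on the sphere, we set
\begin{equation}\label{Phi}
X_j(t)=c_jt-\frac{N-1}{c_j}\ln t,\qquad
\Phi(t,x;s)=\sum_{j=1}^J\Big[\phi_j\Big(|x|-X_j(t)-s_j\big(\tfrac{x}{|x|}\big)\Big)-p_{j-1}\Big].
\end{equation}
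If $p=0$, we agree that $J=0$ and $\Phi=0$. Next we introduce the bumps.

\begin{defi}\label{def:cell}
A \textbf{cell} is a nonincreasing $C^1$ function $\psi:[0,\infty)\to[0,1]$ such that $\psi(|x|)$ is a steady state of \eqref{eq:rd} and $\{\psi'<0\}=(r,R)$, with $0\le r<R<\infty$. Its \textbf{base} $a=\psi(R)$ belongs to $\Theta$, and so does its \textbf{top} $b=\psi(0)$ when $r>0$.

A \textbf{cluster} over $p\in\Theta$ is a steady state of the form
\begin{equation}\label{cluster}
U(x)=p+\sum_{k=1}^K\big(\psi_k(|x-z_k|)-a_k\big),\qquad K\ge0,
\end{equation}
where the $\psi_k$ are cells, the annuli $\{r_k<|x-z_k|<R_k\}$ are disjoint, and $U=\psi_k(|\cdot-z_k|)$ on the $k$-th annulus.
\end{defi}

Our first result requires nothing more than \eqref{H1}--\eqref{H3}.

\begin{theo}[Convergence to a terrace]\label{th:terrace}
Let $f$ satisfy \eqref{H1}--\eqref{H3} and let $u$ solve \eqref{eq:rd}, \eqref{eq:ini}. There is a state $p=p(u)\in\Theta$ with the following properties.
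\begin{enumerate}[$(i)$]
\item The terrace connecting $0$ and $p$ has positive speeds. There are Lipschitz functions $s_j$ on $\Sph$, with $s_j\ge s_{j+1}+\eta_{j+1}$ whenever $c_j=c_{j+1}$, such that for each $\delta>0$ and all large $t$,
$$\Phi(t,x;s-\delta)\le\min\{u(t,x),p\}\le\Phi(t,x;s+\delta)\quad\text{in }\R^N.$$
\item After a finite time, the \textbf{core} $\max\{u,p\}$ solves \eqref{eq:rd} and equals $p$ outside a fixed ball. Either it becomes identically $p$ in finite time, or all its limit points as $t\to+\infty$ are nonconstant clusters over $p$.
\end{enumerate}
\end{theo}

Statement $(i)$ gives uniform convergence, and it also locates the free boundaries up to $o(1)$. To show that the core has a single limit, we exclude one coincidence. We say that two cells $\psi,\tilde\psi$ form a \textbf{joint} if $\tilde a=b$ and $\tilde R=r$, that is, if $\tilde\psi$ exactly fills the flat top of $\psi$. We assume that
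\begin{equation}\label{H4}
\text{no two cells form a joint.}
\end{equation}
Our main result is the following.

\begin{theo}[Convergence to a terrace and a steady state]\label{th:main}
Let $f$ satisfy \eqref{H1}--\eqref{H3} and \eqref{H4}, and let $u$ solve \eqref{eq:rd}, \eqref{eq:ini}. With $p$ and $s$ as above, there is a cluster $U$ over $p$ such that
$$\big\|u(t,\cdot)-(U-p)-\Phi(t,\cdot\,;s)\big\|_{L^\infty(\R^N)}\to0\quad\text{as }t\to+\infty .$$
\end{theo}

In the bistable case every cell has base $0$ and a positive top, so that \eqref{H4} always holds. In general, it holds for almost every position of the jumps.

\begin{prop}\label{prop:generic}
Assume that each $f|_{(\theta_{2i-2},\theta_{2i})}$ has a $C^1$ extension $f_i$ to $\R$. For $\vartheta=(\vartheta_0,\dots,\vartheta_I)$ near $(\theta_0,\theta_2,\dots,\theta_{2I})$, let $f^\vartheta=f_i$ on $(\vartheta_{i-1},\vartheta_i)$. Then $f^\vartheta$ satisfies \eqref{H4} for almost every $\vartheta$.
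\end{prop}

\begin{rem}
We do not know whether \eqref{H4} can be removed from Theorem~\ref{th:main}. The proof only uses that no limit point of the core contains a joint. Condition \eqref{H4} does not require the cells to be unique, isolated or nondegenerate, and it allows tangent cells. No further restriction on the limit is possible, since every cluster over $0$ is itself a solution of \eqref{eq:rd}, \eqref{eq:ini}.
\end{rem}

Lastly, a nonconstant core is a threshold phenomenon.

\begin{theo}[Sharp thresholds]\label{th:sharp}
Let $f$ satisfy \eqref{H1}--\eqref{H3}. Let $u,v$ be solutions with data as in \eqref{eq:ini}, such that $v_0\ge u_0(\cdot+y)$ for all small $y$. Then $p(v)\ge p(u)$, and the inequality is strict unless the core of $u$ becomes constant in finite time.
\end{theo}

For instance, let $u_0$ be a fixed multiple of the indicator function of the $\sigma$-neighborhood of a bounded set. Then the core becomes constant for all but at most $I$ values of $\sigma>0$.

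\paragraph{Plan of the paper:} Section~\ref{sec:prelim} contains comparison results, the description of the steady states and the proof of Proposition~\ref{prop:generic}. Theorems~\ref{th:terrace} and~\ref{th:sharp} are proved in Section~\ref{sec:terrace}. Section~\ref{sec:core}, which is the main part of the paper, is devoted to Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

Let $F(s)=\int_0^sf$, and let $L$ be a bound for $|f'|$ outside $\Theta$. Fix $\delta_0,\kappa_0>0$ such that $f\le-\kappa_0$ on $(\theta,\theta+\delta_0]$ and $f\ge\kappa_0$ on $[\theta-\delta_0,\theta)$ for all $\theta\in\Theta$.

Since the jumps are downward, $f(s)-Ls$ is nonincreasing. By Kato's inequality, a sub-solution $u$ and a super-solution $v$ satisfy $(\partial_t-\Delta)(u-v)_+\le L(u-v)_+$. This gives the comparison principle in any domain, and in $\R^N$ the estimate
\begin{equation}\label{heat}
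(u-v)_+(t)\le e^{Lt}e^{t\Delta}(u-v)_+(0).
\end{equation}
As $f$ is bounded, solutions obey uniform interior $W^{1,2}_q$ estimates. Bounded sequences of solutions thus converge locally uniformly along subsequences, together with their gradients. The limit is a solution, because both sides of \eqref{eq:rd} vanish a.e. on $\{u\in\Theta\}$. Existence follows in the same way by mollifying $f$; see also~\cite{CKKP}.

The next lemma turns approximate inequalities into exact ones.

\begin{lem}\label{lem:stick}
Let $u_n\to u_\infty$ be solutions and $\theta\in\Theta$. If $u_\infty\le\theta$ in an open subset of $\R\times\R^N$, then $u_n\le\theta$ on any given compact subset of it for $n$ large. The same holds with the reverse inequalities.
\end{lem}
\begin{proof}
Let $\kappa=\kappa_0/(2N+1)$. For small $r$, the function $\theta+\kappa(|x-x_0|^2+t_0-t)$ is a super-solution in $(t_0-r^2,t_0]\times B_r(x_0)$, and it is at least $\theta+\kappa r^2$ on the parabolic boundary. Hence $u_n(t_0,x_0)\le\theta$ as soon as $u_n\le\theta+\kappa r^2$ in this cylinder. The other case is symmetric.
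\end{proof}

The description of the steady states relies on Brock's local symmetry theorem \cite[Theorems 6.1 and 7.2]{Brock}, which we use in the following form. Let $g$ be the sum of a continuous function and a nonincreasing one, and let $W\ge0$ be a compactly supported $C^1$ weak solution of $\Delta W+g(W)=0$. Then $\{\nabla W\ne0\}$ is a countable union of disjoint annuli $\{r_k<|x-z_k|<R_k\}$, with $r_k\ge0$. On each of them $W$ is radial about $z_k$ and decreasing, and in $B_{r_k}(z_k)$ it is not smaller than its value on the inner sphere.

\begin{prop}\label{prop:cluster}
Any steady state $p\le U\le1$ which equals $p\in\Theta$ outside a ball is a cluster over $p$. Moreover, the volumes of the annuli are bounded below by a positive constant depending only on $f$ and $N$.
\end{prop}
\begin{proof}
Apply Brock's theorem to $U-p$. The gradient of $U$ vanishes on each boundary sphere. Suppose that the value $a$ of $U$ on such a sphere is not in $\Theta$. Then $f(a)\neq0$ by uniqueness for the radial ODE, and $U$ is $C^2$ nearby, with $\partial_{rr}U=-f(a)$ on the sphere.

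On an inner sphere this derivative must be negative, which contradicts $U\ge a$ inside. On an outer sphere it must be positive. A thin shell outside the sphere then lies in a concentric annulus on which $U$ increases, and this is also impossible. Thus each annulus carries a cell.

The integral of $f(U)$ over the annulus vanishes, so the cell rises above the unstable zero following its base. Since $\nabla U$ is bounded, $R_k-r_k$ is bounded below, and there are finitely many cells. The two sides of \eqref{cluster} have the same gradient and agree at infinity, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
A cell with base $\vartheta_i$ is obtained by shooting from its top with zero slope. The shooting parameter $\sigma$ is $\psi(0)$ if $r=0$, and it is $r$ if $r>0$. The solution crosses the intermediate jumps transversally, and $\psi''(R^-)>0$.

Use the extension $f_{i+1}$ on the last piece, without regard to $\vartheta_i$. Near the given cell, the first zero $R$ of $\psi'$ and the value $P=\psi(R)$ are then Lipschitz functions of $(\sigma,\vartheta_{i+1},\dots,\vartheta_I)$. A joint between cells with bases $\vartheta_i<\vartheta_j$ requires
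$$\vartheta_j=\tilde P(\sigma,\vartheta_{j+1},\dots,\vartheta_I),\qquad \vartheta_i=P\big(\tilde R(\sigma,\vartheta_{j+1},\dots,\vartheta_I),\vartheta_{i+1},\dots,\vartheta_I\big).$$
Two coordinates of $\vartheta$ are thus Lipschitz functions of $\sigma$ and of the other $I-1$ coordinates. The exceptional set lies in countably many Lipschitz images of subsets of $\R^I$, and it is negligible in $\R^{I+1}$.
\end{proof}

\section{Convergence to a terrace}\label{sec:terrace}

\subsection{The invading state}

Let $y(t)$ solve $y'=f(y)$ with $\limsup_{|x|\to\infty}u_0<y(0)<\theta_1$. It reaches $0$ at a finite time $T_0$. By \eqref{heat}, every limit of $u(\cdot,x_n+\cdot)$ with $|x_n|\to\infty$ lies below $y$. By Lemma~\ref{lem:stick}, $u(t,\cdot)$ is compactly supported for all $t>T_0$. A time shift only adds constants to the $s_j$, so we may assume that $u_0$ is supported in a ball $B_{R_0}$.

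We use the reflection argument of Jones~\cite{Jones}. Comparing $u$ with its mirror image in half-spaces which do not meet $B_{R_0}$, we get for $e,e'\in\Sph$ that
\begin{equation}\label{jones}
u(t,r'e')\le u(t,re)\quad\text{if }\ r'\ge r+2R_0|e-e'|\ \text{ and }\ r+r'\ge4R_0 .
\end{equation}
Indeed these conditions imply $|r'e'-re|\le(r'^2-r^2)/(2R_0)$, so that the bisecting hyperplane is at distance at least $R_0$ from the origin. Define
$$p=\inf\{s\ge0\mid \exists\,R,T:\ u(t,x)\le s\text{ for } |x|\ge R,\ t\ge T\}.$$

\begin{prop}\label{prop:select}
We have $p\in\Theta$, and $u\le p$ outside a fixed ball $B_{R_1}$ for large $t$. If $p>0$, then $u(t,\cdot)\ge p$ on arbitrarily large balls $B_R$ at arbitrarily late times, and $c_J>0$.
\end{prop}
\begin{proof}
We begin with a blocking argument. Let $V$ be nonincreasing on $[0,\infty)$, with $V''+f(V)\le0$, and eventually equal to $\theta\in\Theta$. Suppose that $u\le V(0)$ for $|x|\ge R$, $t\ge T$. Enlarge $R$ so that $B_R$ contains the support of $u(T,\cdot)$. Then $u\le V(x\cdot e-R)$ for $x\cdot e\ge R$, $t\ge T$ and all $e$. Hence $u\le\theta$ outside a fixed ball for $t\ge T$.

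Suppose that $p\in[\theta_{2i},\theta_{2i+1}]$. Choose $V(0)$ slightly above $\theta_{2i+1}$, and solve $V'=-\sqrt{2(F(\theta_{2i})-F(V))}$. This solution reaches $\theta_{2i}$ at a finite point with zero slope. Therefore $p=\theta_{2i}$, and $u\le p$ outside a ball for large $t$.

Suppose that $p\in(\theta_{2i-1},\theta_{2i}]$, and take $s\in(\theta_{2i-1},p)$. By \eqref{jones} and the definition of $p$, there are $t_n\to\infty$ such that $u(t_n,\cdot)>s$ on $B_n$. The ODE solution starting from $s$ reaches $\theta_{2i}$ in finite time. By \eqref{heat} and Lemma~\ref{lem:stick}, $u\ge\theta_{2i}$ on arbitrarily large balls at arbitrarily late times. Thus $p=\theta_{2i}$.

The first two assertions follow, the upper bound being trivial if $p=1$. If $c_J\le0$, blocking with $V=\phi_J$ would give $p\le p_{J-1}$.
\end{proof}

Assume now that $p>0$. Let $z\in\R^N$, and let $\sigma\in\R^J$ satisfy $\sigma_j\ge\sigma_{j+1}+\eta_{j+1}$ whenever $c_j=c_{j+1}$. Set
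$$\Phi^\pm(t,x)=\sum_j\big[\phi_j\big(|x-z|-X_j(t)-\sigma_j\pm t^{-1/2}\big)-p_{j-1}\big].$$
For large $t$ the $J$ layers do not overlap. In the $j$-th one $|x-z|=c_jt+O(\ln t)$, so that
$$\partial_t\Phi^\pm-\Delta\Phi^\pm-f(\Phi^\pm)=\phi_j'\Big(\frac{N-1}{c_jt}-\frac{N-1}{|x-z|}\mp\frac12t^{-3/2}\Big)=\phi_j'\Big(\mp\frac12t^{-3/2}+O\Big(\frac{\ln t}{t^2}\Big)\Big).$$
Hence $\Phi^+$ is a super-solution and $\Phi^-$ a sub-solution for large $t$.

By Proposition~\ref{prop:select}, $u$ lies above a time shift of $\Phi^-$, and outside $B_{R_1}$ it lies below a time shift of $\Phi^+$. There is thus $C>0$ such that, for large $t$ and all $j$,
\begin{equation}\label{trap}
u\ge p_j\ \text{ for } |x|\le X_j(t)-C,\qquad u\le p_{j-1}\ \text{ for } |x|\ge X_j(t)+C .
\end{equation}
In particular $u=p$ for $R_1\le|x|\le c_Jt/2$. It follows that $\min\{u,p\}$ and $\max\{u,p\}$ are both solutions for large $t$.

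\subsection{Proof of Theorems~\ref{th:terrace} and~\ref{th:sharp}}

Let $j_1\le j\le j_2$ be the indices of all the waves having some given speed $c$. We call a \emph{stack} any function
$$\Psi(\xi)=p_{j_1-1}+\sum_{j=j_1}^{j_2}\big(\phi_j(\xi-\xi_j)-p_{j-1}\big),\qquad \xi_j\ge\xi_{j+1}+\eta_{j+1}.$$

\begin{lem}\label{lem:stack}
\begin{enumerate}[$(i)$]
\item If solutions $u_n$ converge to $\Psi(x\cdot e-ct)$ and $\delta>0$, then on any compact set and for $n$ large,
$\Psi(x\cdot e-ct+\delta)\le u_n\le\Psi(x\cdot e-ct-\delta)$.
\item Let $v(t,\xi)$ be an entire solution of $\partial_tv=\partial_{\xi\xi}v+c\partial_\xi v+f(v)$, nonincreasing in $\xi$, equal to $p_{j_2}$ for $\xi\le-C$ and to $p_{j_1-1}$ for $\xi\ge C$. Then $v$ is a stack.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ We check the lower bound near a point where $x\cdot e-ct=\xi$. If $\Psi(\xi+\delta)<\Psi(\xi)$, it follows from uniform convergence. Otherwise $\Psi$ equals some $\theta\in\Theta$ on $[\xi,\xi+\delta]$. Then $u_n\ge\theta$ near the point by Lemma~\ref{lem:stick}, while $\Psi(\cdot+\delta)\le\theta$ there. The upper bound is symmetric.

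$(ii)$ The energy $\int_{-C}^{C}e^{c\xi}(\frac12(\partial_\xi v)^2-F(v))\,d\xi$ is bounded, and its derivative is $-\int e^{c\xi}(\partial_tv)^2d\xi$. Hence $v(\tau_n+\cdot,\cdot)$ converges to a stationary solution $\Psi$ for some $\tau_n\to-\infty$.

The function $\Psi$ leaves $p_{j_2}$ with zero slope. By ODE uniqueness it follows a shift of $\phi_{j_2}$ down to $p_{j_2-1}$, since intermediate jumps are crossed transversally. By induction, $\Psi$ is a stack. By $(i)$, $v(\tau_n,\cdot)$ lies between $\Psi(\cdot\pm\delta)$ on $\R$ for $n$ large. The comparison principle gives $v\equiv\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:terrace}]
$(i)$ We may assume that $p>0$. Define
$$\sigma_j(t,e)=\sup\{r\mid u(t,re)\ge\phi_j(\eta_j/2)\}-X_j(t)-\eta_j/2 .$$
For large $t$ these functions are bounded by \eqref{trap}, and $2R_0$-Lipschitz in $e$ by \eqref{jones}.

Take $t_n\to\infty$ and $e_n\to e$. By \eqref{jones}, any limit of $u(t_n+t,X_j(t_n)e_n+x)$ depends only on $t$ and $x\cdot e$, and is nonincreasing in $x\cdot e$. By \eqref{trap} and Lemma~\ref{lem:stack}$(ii)$, it is a stack moving with speed $c_j$. Lemma~\ref{lem:stack}$(i)$ and \eqref{trap} now show that, for each $\delta>0$ and all large $t$,
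\begin{equation}\label{sandwich}
\Phi(t,x;\sigma(t,\cdot)-\delta)\le\min\{u,p\}\le\Phi(t,x;\sigma(t,\cdot)+\delta).
\end{equation}
We also get $\sigma_j\ge\sigma_{j+1}+\eta_{j+1}-o(1)$ when $c_j=c_{j+1}$.

It remains to prove that $\sigma(t,\cdot)$ converges. Let $\sigma(t_n,\cdot)\to s$ uniformly along some $t_n\to\infty$. Fix $e_0$ and $\delta>0$. As $s$ is Lipschitz, there is $A>0$ such that
$$|s_j(e)-s_j(e_0)|\le\delta+A(1-e\cdot e_0)\quad\text{for all } e,j .$$
Take $\Phi^-$ with center $Ae_0$ and shifts $s_j(e_0)-A-3\delta$, and $\Phi^+$ with center $-Ae_0$ and shifts $s_j(e_0)+A+3\delta$. Since $|re\mp Ae_0|=r\mp Ae\cdot e_0+O(1/r)$, we infer from \eqref{sandwich} that $\Phi^-\le\min\{u,p\}\le\Phi^+$ at time $t_n$, for $n$ large. These inequalities persist afterwards. On the ray of direction $e_0$ they give $|\sigma_j(t,e_0)-s_j(e_0)|\le3\delta$ for all large $t$. Thus $\sigma(t,\cdot)\to s$, uniformly by equicontinuity.

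$(ii)$ The core is a solution equal to $p$ outside $B_{R_1}$. Its energy $\int_{B_{R_1}}(\frac12|\nabla u|^2-F(u))$ is bounded and has derivative $-\int(\partial_tu)^2$. Its limit points are therefore steady states, and they are clusters by Proposition~\ref{prop:cluster}. If one of them is the constant $p$, then by Lemma~\ref{lem:stick} the core equals $p$ after a finite time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
By comparison, $v\ge u(\cdot,\cdot+y)$ for $|y|\le d_0$, with some $d_0>0$. Hence $p(v)\ge p(u)$. Suppose that both equal $p$ and that the core of $u$ never becomes constant. Along a sequence of times, the cores converge to clusters $U\not\equiv p$ and $\tilde U\ge U(\cdot+y)$.

A cell of $U$ reaching farthest from the origin has base $p$, and $U\ge\psi(|\cdot-z|)$ for this cell. Thus $\tilde U\ge\psi((|x-z|-d_0)_+)$. Let $d(0)=d_0$ and $d'=(N-1)d/(R(R+d))$. Since
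$$d'\le\frac{N-1}{\rho}-\frac{N-1}{\rho+d}\quad\text{for }0<\rho\le R,$$
and $f(\psi(0))\ge0$, the function $\psi((|x-z|-d(t))_+)$ is a sub-solution. As $d(t)\to\infty$, we get $\tilde U\ge\psi(0)>p$ everywhere, a contradiction.
\end{proof}

\section{Convergence to a steady state}\label{sec:core}

In this section we assume \eqref{H4}, and $u$ denotes the core. So $u\ge p$, and $u=p$ outside a fixed ball. We write $\omega$ for its set of limit points, which is compact in $C^1$, and we may assume that $p\notin\omega$. Theorem~\ref{th:main} will follow once $\omega$ is shown to be a single point.

We write $h=\partial_tu$, and $\|\cdot\|$ for the norm of $L^2(\R^N)$. By the energy identity and by \eqref{heat} applied to time differences,
\begin{equation}\label{hest}
\int^{\infty}\|h\|^2dt<\infty,\qquad \|h(t+1)\|+\|h(t+1)\|_\infty\le C\|h(t)\|\quad\text{for a.e. } t .
\end{equation}

The argument goes as follows. Near a cluster, $h$ is most of the time a combination of translations of the cells and of changes of their shapes. Translations can only bring the centers of touching cells closer together. In the absence of translations, each shape evolves like a scalar autonomous ODE. Neither kind of motion can be recurrent.

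\subsection{The solution near a cluster}

Fix $U\in\omega$, written as in \eqref{cluster}. We also write $\psi_k$ for $\psi_k(|\cdot-z_k|)$. Let $A_k$ be the $k$-th annulus, with its center added if $r_k=0$, and let $M_k=\int(\partial_{x_1}\psi_k)^2$. Outside the $\overline{A_k}$, the function $U$ is locally constant with values in $\Theta$.

By \eqref{H4}, the boundary spheres are distinct, hence pairwise disjoint or tangent. Their finitely many points of tangency are called \emph{contact points}, and their other points \emph{regular}. A contact point $x_*$ belongs to exactly two cells $k,l$. Either their outer spheres are externally tangent, or the outer sphere of $l$ touches the inner sphere of $k$ from inside. In both cases, with this labeling,
\begin{equation}\label{label}
x_*-z_k\ \text{ is a positive multiple of }\ z_l-z_k\ne0 .
\end{equation}

Let $v_n\to U$, where either $v_n=u(t_n)$ with $t_n\to\infty$, or $v_n\in\omega$. In the first case $u(t_n+\cdot)\to U$, so Lemma~\ref{lem:stick} applies in both cases. In particular, $v_n=U$ on compact subsets of $\R^N\setminus\bigcup\overline{A_k}$ for $n$ large.

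Outside any fixed neighborhood of the contact points, the cells are therefore exactly separated. There we define the \emph{piece} $v_n^k$ as $v_n$ near $\overline{A_k}$, as $a_k$ farther out, and as $b_k$ farther in. The function $\Delta v_n^k+f(v_n^k)$ equals $\Delta v_n+f(v_n)$ near $\overline{A_k}$ and vanishes elsewhere.

\begin{lem}\label{lem:cont}
On $\omega$, the number of cells is locally constant, and their centers, radii and masses $M_k$ vary continuously. The distance between the centers of two touching cells is bounded below on $\omega$.
\end{lem}
\begin{proof}
Let $v_n\in\omega$, $v_n\to U$. For $n$ large, $\nabla v_n\ne0$ on any given closed shell in $A_k\setminus\{z_k\}$. This shell lies in a single annulus of $v_n$, whose center tends to $z_k$. Its radii tend to $r_k$ and $R_k$, because $v_n$ is constant on small balls outside $\overline{A_k}$ arbitrarily near each regular point. Any further annulus would have volume tending to $0$, contrary to Proposition~\ref{prop:cluster}. The masses converge since $v_n\to U$ in $C^1$. Touching cells converge to touching cells, so the last assertion follows from \eqref{label} and compactness.
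\end{proof}

The next lemma is the directional monotonicity argument from the obstacle problem~\cite{Caf}.

\begin{lem}\label{lem:edge}
Let $v_n=u(t_n)\to U$, let $x_0\in\partial A_k$ be regular, $\theta=U(x_0)$, and $e_0\cdot(x_0-z_k)>0$. For $n$ large, $x$ near $x_0$ and $e$ near $e_0$, we have $a_k\le v_n\le b_k$ and $-\partial_ev_n\ge|v_n-\theta|$.
\end{lem}
\begin{proof}
We treat an outer sphere, the other case being symmetric. Let $u_n=u(t_n+\cdot)$. In a small cylinder around $(0,x_0)$, and for $n$ large, we have $\theta\le u_n\le\theta+\delta_0$ and $L|\nabla u_n|\le\kappa_0/2$.

The function $W=-\partial_eu_n-(u_n-\theta)$ is at least $-o(1)$ there, because $\psi_k-\theta=o(|\psi_k'|)$ at $R_k$. It vanishes on $\{u_n=\theta\}$. On $\{u_n>\theta\}$ it satisfies
$$(\partial_t-\Delta)W=-f'(u_n)\partial_eu_n-f(u_n)\ge\kappa_0/2 .$$
For $x_1$ near $x_0$, we apply the minimum principle to $W+\frac{\kappa_0}{4N+2}(|x-x_1|^2-t)$ on $\{u_n>\theta,\ t\le0\}$. This gives $W(0,x_1)\ge0$ for $n$ large.
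\end{proof}

We turn to the linearization. On $\bigcup A_k$, let
$$Q=f'(U)-\sum_{\theta\in\Theta}\frac{f(\theta^-)-f(\theta^+)}{|\nabla U|}\,\mathcal H^{N-1}\lfloor\{U=\theta,\ \nabla U\ne0\}.$$
The singular part accounts for the jumps crossed inside a cell. If $v_n,v_n'\to U$ in $C^1$, then on compact subsets of $\{\nabla U\ne0\}$ we have
\begin{equation}\label{Qn}
f(v_n)-f(v_n')=Q_n(v_n-v_n'),\qquad Q_n=\int_0^1f'(\tau v_n+(1-\tau)v_n')\,d\tau\ \to\ Q\ \text{ in } H^{-1}_{loc}.
\end{equation}
Here $f'$ is the distributional derivative. The convergence follows from the coarea formula and the trace theorem, since the level sets are radial graphs converging in $C^1$.

Let $\mathcal L=\Delta+Q$ be the self-adjoint operator with form domain $\bigoplus H^1_0(A_k)$. It has compact resolvent. By \eqref{Qn} applied to translates of $U$, the derivatives of the $\psi_k$ belong to its kernel. Here and below, the center $z_k$ is removable for $H^1$ solutions because $N\ge2$.

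Since $\psi_k'$ has a sign, $0$ is the top eigenvalue on $A_k$ among spherical harmonics of degree one, and higher degrees give negative eigenvalues. By ODE uniqueness, the radial kernel on $A_k$ has dimension at most one. Let $\zeta_k$ span it, with $\zeta_k=0$ if it is trivial. Then $\ker\mathcal L$ consists of the functions
\begin{equation}\label{ker}
\hat h=\sum_k\big(-\xi_k\cdot\nabla\psi_k+\beta_k\zeta_k\big),\qquad \xi_k\in\R^N,\ \beta_k\in\R,
\end{equation}
where we take $\beta_k=0$ if $\zeta_k=0$. Let $S$ be the compact operator on $L^2(\R^N)$ equal to $e^{\mathcal L}$ on $L^2(\bigcup A_k)$ and to $0$ on its orthogonal complement.

\begin{lem}\label{lem:lin}
For each $\eta>0$, we have $\|h(t+1)-Sh(t)\|\le\eta\|h(t)\|$ for almost all large $t$ such that $u(t)$ is close enough to $U$.
\end{lem}
\begin{proof}
Let $t_n,t_n'\to\infty$, with $u(t_n),u(t_n')\to U$. Let $w_n$ be the difference $u(t_n+\cdot)-u(t_n'+\cdot)$, normalized by $\|w_n(0)\|=1$. It suffices to prove that $w_n(1)-Sw_n(0)\to0$, and then to pass to difference quotients in time.

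We have $\frac12\frac d{dt}\|w_n\|^2+\|\nabla w_n\|^2\le L\|w_n\|^2$, so $w_n$ is bounded in $L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$. It vanishes on compact subsets of $\R^N\setminus\bigcup\overline{A_k}$ for $n$ large. By \eqref{Qn}, $t\mapsto\int w_n\varphi$ is equicontinuous for each test function $\varphi$ supported in $\{\nabla U\ne0\}$. Up to a subsequence, $w_n(t)\rightharpoonup w(t)$ for every $t\in[0,1]$, and $w_n\to w$ in $L^2((0,1)\times\R^N)$.

For a.e. $t$, the function $w(t)\in H^1(\R^N)$ vanishes on the far side of every regular point, so its restriction to $A_k$ is in $H^1_0(A_k)$. By \eqref{Qn}, $\partial_tw=\mathcal Lw$. Hence $w(1)=Sw(0)=\lim Sw_n(0)$. Lastly, $\|w_n(1)\|\le e^{L(1-t)}\|w_n(t)\|$ yields $\limsup\|w_n(1)\|\le\|w(1)\|$. Thus $w_n(1)\to w(1)$ strongly.
\end{proof}

\begin{defi}
A \textbf{slow sequence} is a sequence $v_n=u(t_n)\to U$, with $t_n\to\infty$, such that $h_n=h(t_n)=\Delta v_n+f(v_n)$ satisfies
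$$0<\ep_n:=\|h_n\|\to0,\qquad \|h_n\|_\infty\le C\ep_n,\qquad h_n/\ep_n\to\hat h\in\ker\mathcal L\ \text{ in }L^2 .$$
It is \textbf{radial} if all the $\xi_k$ in \eqref{ker} vanish.
\end{defi}

For such a sequence, $h_n/\ep_n\to\hat h$ in every $L^q$ with $q<\infty$. We often drop the index $n$.

\subsection{The motion of the centers}

The stress tensor
$$T(v)=\nabla v\otimes\nabla v-\Big(\frac12|\nabla v|^2-F(v)\Big)\mathrm{Id}$$
satisfies $\operatorname{div}T(v)=(\Delta v+f(v))\nabla v$ for $v\in W^{2,q}$. Our main tool is the following one-sided version of this identity.

\begin{lem}\label{lem:flux}
Let $V$ be Lipschitz and nonincreasing in the direction $e$ in an open set $D$. Assume that $\Delta V+f(V)=g-\mu$, with $g$ bounded and $\mu$ a nonnegative measure. If $\lambda_0$ is a continuous function with $0\le \lambda_0\le-\partial_eV$ a.e., then for any nonnegative $\chi\in C^1_c(D)$,
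$$-\int T(V)e\cdot\nabla\chi\ \ge\ \int\chi\, g\,\partial_eV+\int\chi\,\lambda_0\,d\mu .$$
\end{lem}
\begin{proof}
Denote mollification by a subscript $\sigma$. Then
$$\operatorname{div}\Big(\partial_eV_\sigma\nabla V_\sigma-\frac12|\nabla V_\sigma|^2e\Big)=\partial_eV_\sigma\,\Delta V_\sigma\ge(g-f(V))_\sigma\,\partial_eV_\sigma+(\lambda_0)_\sigma\,\mu_\sigma .$$
Test with $\chi$, let $\sigma\to0$, and use $f(V)\partial_eV=\partial_eF(V)$.
\end{proof}

We apply this lemma to envelopes, by means of two remarks. First, suppose that $V$ is touched from above at every point by a continuous function whose Laplacian is at most $C$. Then $\Delta V\le C$, by the mean value characterization of superharmonic functions.

Second, suppose that moreover $V\le v\in W^{2,q}$. Considering the spherical means of $v-V\ge0$, we see that the density of the measure $\Delta V$ is at most $\Delta v$ a.e. on $\{V=v\}$. Hence we may take $g=\Delta v+f(v)$ on this set, and a large constant elsewhere.

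\begin{prop}\label{prop:center}
Let $Y_1,\dots,Y_K\in\R^N$ satisfy $(Y_l-Y_k)\cdot(z_l-z_k)>0$ for every pair of touching cells. Then any slow sequence satisfies $\sum_kM_k\,\xi_k\cdot Y_k\le0$.
\end{prop}
\begin{proof}
Consider a contact point $x_*$, labeled as in \eqref{label}. Let $\theta=U(x_*)$ and $e=(Y_l-Y_k)/|Y_l-Y_k|$, so that $e\cdot(x_*-z_k)>0$. Write $x=x_*+x'+ye$, with $x'\perp e$.

Choose a small cylinder $\{|x'|<\rho',\ |y|<\rho\}$, with $\rho'\ll\rho$, which the two spheres meet only in $\{|y|<\rho/4\}$. Take a cutoff $\chi=\chi_1(x')\chi_2(y)$ supported in it. Here $\chi_1=1$ near $0$, and $\chi_2$ is nonincreasing in $|y|$ and equal to $1$ for $|y|\le\rho/2$. We claim that for $n$ large
\begin{equation}\label{force}
\int T(v^k)e\cdot\nabla\chi\le C\int\chi|h|,
\end{equation}
with $C$ independent of the cylinder. Adding a constant to $F$ changes nothing, so let $F(\theta)=0$.

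Set $\bar v=v$ if two outer spheres meet at $x_*$, and $\bar v=\min\{v,\theta\}$ otherwise. In both cases $\Delta\bar v\le C$. Define
$$V(x',y)=\min_{-\rho\le\tau\le y}\bar v(x',\tau).$$
Near $y=-\rho$ the function $\bar v$ is nonincreasing in $y$, so the minimum is attained at some $\tau>-\rho$. Therefore $V$ is touched from above at each point by a translate of $\bar v$. Also $\partial_yV=0$ a.e. on $\{V<v\}$. Lemma~\ref{lem:flux} gives $\int T(V)e\cdot\nabla\chi\le C\int\chi|h|$.

We now compare $V$ and $v^k$ on the support of $\nabla\chi$. A line $\{x'=\mathrm{const}\}$ meeting the support of $\nabla\chi_1$ crosses the spheres at regular points. By Lemma~\ref{lem:edge}, $v^k$ is nonincreasing along it. Moreover $v\ge\theta$ near the cell $l$. Hence $V=v^k$ on such lines. Clearly $V=v^k$ also for $y\le-\rho/2$, and for $y\ge\rho/2$ when $\bar v=\min\{v,\theta\}$.

There remains the region $y\ge\rho/2$ in the case of two outer spheres. There $v^k=\theta$, while $V$ is independent of $y$ and $\theta\le V\le\theta+o(1)$. Thus $F(V)\le0$, and
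$$T(V)e\cdot\nabla\chi=-\Big(\frac12|\nabla V|^2-F(V)\Big)\partial_y\chi\ \ge\ 0=T(v^k)e\cdot\nabla\chi .$$
This proves \eqref{force}.

Let $\chi_i$ be these cutoffs at the various contact points, and $\bar\chi=1-\sum\chi_i$. Then
$$\sum_k\int\bar\chi\,h\,Y_k\cdot\nabla v^k=\sum_i\sum_k\int T(v^k)Y_k\cdot\nabla\chi_i .$$
On the support of $\nabla\chi_i$ only the two cells $k,l$ in contact contribute, and $T(v^k)+T(v^l)=T(v)$ with the above normalization of $F$. The $i$-th term on the right therefore equals
$$-|Y_l-Y_k|\int T(v^k)e\cdot\nabla\chi_i-\int\chi_i\,h\,Y_l\cdot\nabla v\ \ge\ -C\int\chi_i|h| .$$
Divide by $\ep_n$, let $n\to\infty$, and then shrink the cylinders. We get $\sum_k\int\hat h\,Y_k\cdot\nabla\psi_k\ge0$, which is the wanted inequality.
\end{proof}

\subsection{The symmetry of each cell}

We now show that, in the absence of translations, each cell is radial up to an error much smaller than the velocity. It is essential that this holds up to the free boundary. The proof can be seen as a quantitative counterpart of Brock's local symmetry.

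\begin{prop}\label{prop:sym}
Let $v_n$ be a radial slow sequence and fix $k$. There are $\hat z_n\to z_k$ such that, for any compact set $\mathcal K$ containing no contact point,
$$\sup\big\{|v_n^k(x)-v_n^k(\tilde x)|\ :\ x,\tilde x\in\mathcal K,\ |x-\hat z_n|=|\tilde x-\hat z_n|\big\}=o(\ep_n).$$
\end{prop}
\begin{proof}
\textit{Step 1: the flux through a hyperplane is small.} Given a direction, write $x=(x',y)$ accordingly. For $\lambda\in\R$, let $x^\lambda=(x',2\lambda-y)$, $\tilde v(x)=v(x^\lambda)$ and $\tilde h(x)=h(x^\lambda)$. In $H=\{y>\lambda\}$, define
$$V(x)=\min_{[x^\lambda,x]}v .$$
This function is nonincreasing in $y$, and $\partial_yV=0$ where $V<\min\{v,\tilde v\}$. It is touched from above at each point by $v$, by $\tilde v$, or by a translate of $v$. Thus $\Delta V+f(V)=g-\mu$, with $g=h$ on $\{V=v\}$ and $g=\tilde h$ on $\{V=\tilde v<v\}$.

Apply Lemma~\ref{lem:flux} with cutoffs increasing to $\mathbf 1_H$, and subtract the identity for $T(v)$. Outside a bounded set we have $V=v=p$. As $y\downarrow\lambda$, the $yy$-component of $T(V)-T(v)$ tends to $0$ uniformly, because $v$ is $C^1$ and this component is invariant under reflection. We obtain
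\begin{equation}\label{J}
\int_H\lambda_0\,d\mu\ \le\ \mathcal J[h]:=\int_H\big(h\,\partial_yv-g\,\partial_yV\big),
\end{equation}
for any weight $\lambda_0$ as in Lemma~\ref{lem:flux}. The right-hand side is a linear functional of $h$, bounded by $C\|h\|_{L^1}$.

We claim that $\mathcal J[\gamma(v)\mathbf 1_{A_l}]=0$ for any cell $l$, any $\gamma\in C_c((a_l,b_l))$ and $n$ large. For $s$ in the support of $\gamma$, the set $\Sigma_s=\{v=s\}\cap A_l$ is a closed hypersurface bounding a domain $D_s$. We have $v>s$ in $D_s$, and $v<s$ just outside. Along a line $\{x'=\mathrm{const}\}$, the first term of $\mathcal J$ equals
$$-\int\gamma(s)\mathbf 1_{D_s}(x',\lambda)\,ds .$$
In the second term, substitute $s=V(x',y)$, which runs over $(p,v(x',\lambda))$. The factor $g$ is then the value of $\gamma(v)\mathbf 1_{A_l}$ at a point of the line where $v=s$, nearest to $(x',\lambda)$. This point lies on $\Sigma_s$ if and only if $(x',\lambda)\in D_s$. So the two terms cancel.

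As $\hat h$ is radial on each cell, it is an $L^1$ limit of functions $\sum_l\gamma_l(U)\mathbf 1_{A_l}$. Consequently, the supremum $\mathcal J_n$ of $\mathcal J[h_n]$ over all directions and all $\lambda$ satisfies
\begin{equation}\label{Jsmall}
\mathcal J_n=o(\ep_n).
\end{equation}

\textit{Step 2: approximate reflection symmetry.} Take directions $e_n\to e$, and use the coordinates of Step~1 for $e_n$. Let $A^+=A_k\cap\{(x-z_k)\cdot e>0\}$. For $x_0\in\overline{A_k}$ with $(x_0-z_k)\cdot e>0$, let $x_0^*$ be its mirror image in the hyperplane through $z_k$ orthogonal to $e$. We call $x_0$ \emph{admissible} if neither $x_0$ nor $x_0^*$ is a contact point. We claim that there are $\lambda_n\to z_k\cdot e$ such that
\begin{equation}\label{refl}
w_n(x):=v_n(x)-v_n(x^{\lambda_n})=o(\ep_n)\quad\text{uniformly near each admissible point.}
\end{equation}

Set $\varrho(s)=\min\{s-a_k,b_k-s\}$. By Lemma~\ref{lem:edge} and $C^1$ convergence, we have $-\partial_yv\ge c\varrho(v)\ge0$ near $x_0$ and $\partial_yv\ge c\varrho(v)\ge0$ near $x_0^*$. On the rest of the segment $[x_0^*,x_0]$ we have $U>U(x_0)$, unless $x_0$ is on the inner sphere. In that case $v\ge b_k$ near this part of the segment, by Lemma~\ref{lem:stick}. Hence, for $x$ near $x_0$ and $\lambda$ near $z_k\cdot e$,
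$$V=\min\{v,\tilde v\},\qquad -\partial_yV\ge c\varrho(V).$$

Where $\varrho(v(x))>0$, there is a unique $m(x)$ near $z_k\cdot e$ such that $v(x^{m(x)})=v(x)$. The function $m$ is $C^1$. On $\{m=\lambda\}$ we have
$$|\nabla(v-\tilde v)|=2|\partial_yv(x^\lambda)|\,|\nabla m|\ge c\varrho(v)|\nabla m| .$$
The measure $\mu$ dominates $|\nabla(v-\tilde v)|\,\mathcal H^{N-1}$ on the regular part of $\{v=\tilde v\}$. Thus \eqref{J} gives $\int_{\{m=\lambda\}}\varrho(v)^2|\nabla m|\,d\mathcal H^{N-1}\le C\mathcal J_n$ near $x_0$. By the coarea formula, for all $\lambda$ and $\tau>0$,
\begin{equation}\label{coarea}
\int_{\{\lambda<m<\lambda+\tau\}}\varrho(v)^2|\nabla m|^2\le C\tau\mathcal J_n\quad\text{near }x_0 .
\end{equation}

We exploit \eqref{coarea} by truncation, as is done for equations with measure data~\cite{BG}. Let $\lambda_n$ be a median of $m$ on a fixed ball $B\Subset A^+$, and let $m_\tau=\min\{(m-\lambda_n)_\pm,\tau\}$. This function vanishes on half of $B$, and $A^+$ is connected. By Poincar\'e's inequality, $\int m_\tau^2\le C\tau\mathcal J_n$ on compact subsets of $A^+$.

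If $x_0\in\partial A_k$, we integrate $\partial_ym_\tau$ along short segments in the $y$-direction, going from $x$ into such a compact set. The weight $\varrho(v)$ increases along these segments. In all cases we get $\int\varrho(v)^2m_\tau^2\le C\tau\mathcal J_n$ near $x_0$, whence
$$\big|\{\varrho(v)>\sigma,\ |m-\lambda_n|\ge\tau\}\big|\le\frac{C\mathcal J_n}{\tau\sigma^2}.$$

Next, $|\{0<\varrho(v)\le\sigma\}|\le C\sqrt\sigma$ near $x_0$. It suffices to check this for small $\sigma$ and, say, on an outer sphere. By Lemma~\ref{lem:edge}, if $v(x)\le a_k+\sigma$ then $v\le a_k+\sigma$ in the ball $B_{cd}(x+de_n)$, for any small $d$. We have $\Delta v\ge\kappa_0/2$ where $a_k<v<a_k+\delta_0$. Comparison with a paraboloid gives $v(x+de_n)=a_k$ for $d=C\sqrt\sigma$. So the set meets each line in a segment of length at most $C\sqrt\sigma$.

Choosing $\sigma=(\mathcal J_n/\tau)^{2/5}$, we find that
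$$\big|\{\varrho(v)>0,\ |m-\lambda_n|\ge\tau\}\big|\le C(\mathcal J_n/\tau)^{1/5}\quad\text{near }x_0 .$$
The same estimate holds near $x_0^*$, with the same $\lambda_n$. Indeed, we may argue with the opposite direction, and the map $x\mapsto x^{m(x)}$ preserves $m$ and is $C^1$-close to a reflection on $B$.

If $\varrho(v(x))>0$, then $|w_n(x)|\le C|m(x)-\lambda_n|$. The same bound holds with $x^{\lambda_n}$ in place of $x$, and $w_n(x)=0$ if $\varrho(v)$ vanishes at both points. Therefore $\|w_n\|_{L^{1/6}}\le C\mathcal J_n$ near $x_0$.

Finally, $\Delta|w_n|\ge-L|w_n|-|h-\tilde h|$, and $h-\tilde h=o(\ep_n)$ in $L^q$ near $x_0$ because $\hat h$ is radial. The local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} bounds $\sup|w_n|$ by these two norms. With \eqref{Jsmall}, this proves \eqref{refl}.\medskip

\textit{Step 3: conclusion.} Let the coordinates of $\hat z_n$ be the numbers $\lambda_n$ obtained for the $N$ coordinate directions. Composing the $N$ reflections, we get $v_n(x)=v_n(2\hat z_n-x)+o(\ep_n)$ near any point of $A_k$ at which no coordinate of $x-z_k$ vanishes.

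Let $e_n\to e$, where no coordinate of $e$ vanishes, and fix $r\in(r_k,R_k)$. By \eqref{refl},
$$v_n(\hat z_n-re_n)=v_n(\hat z_n+re_n)+o(\ep_n)=v_n\big(\hat z_n-re_n+2(\lambda_n-\hat z_n\cdot e_n)e_n\big)+o(\ep_n).$$
Since $\psi_k'(r)\ne0$, we get $\lambda_n=\hat z_n\cdot e_n+o(\ep_n)$. So for these directions, \eqref{refl} holds with the hyperplane through $\hat z_n$.

Now let $x_n\to x$ and $\tilde x_n\to\tilde x$ in $\mathcal K$, with $|x_n-\hat z_n|=|\tilde x_n-\hat z_n|$. If $x\notin\overline{A_k}$, the piece takes the same value at both points for $n$ large.

If $x\in\overline{A_k}\setminus\{z_k\}$, choose $\bar x$ on the same sphere about $z_k$. We require that it is not a contact point, and that no coordinate of $x-\bar x$ or $\tilde x-\bar x$ vanishes. Take $\bar x_n\to\bar x$ with $|\bar x_n-\hat z_n|=|x_n-\hat z_n|$. Applying \eqref{refl} to the reflections exchanging $\bar x_n$ with $x_n$ and with $\tilde x_n$, we get $v_n(x_n)-v_n(\tilde x_n)=o(\ep_n)$.

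If $x=z_k$ and $r_k=0$, consider the difference between $v_n$ and its image by a rotation about $\hat z_n$ sending $x_n$ to $\tilde x_n$. By the previous case, it is $o(\ep_n)$ on a small sphere about $\hat z_n$. It is then $o(\ep_n)$ inside, by Kato's inequality and the maximum principle in small balls.
\end{proof}

\subsection{The motion of the shapes}

For each $k$, take a smooth nondecreasing function $G_k$, going from $0$ to $1$ within a compact subinterval of $(a_k,b_k)$. If $\zeta_k\ne0$, we choose this interval so that $\zeta_k$ does not vanish where $\psi_k$ belongs to it, and we normalize $\int G_k'(\psi_k)\zeta_k=1$.

Given $v$ near $U$, extend $G_k(v)|_{A_k}$ by $1$ inside the inner sphere and by $0$ outside the outer one. Let $\alpha_k(v)$ be the integral of this function, and $Z_k(v)$ its barycenter. These functionals are Lipschitz in $L^2$ near $U$. On $\omega$, $Z_k$ is the center of the $k$-th cell. Along a slow sequence,
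\begin{equation}\label{deriv}
\frac1{\ep_n}\frac d{dt}\alpha_k(u)\Big|_{t_n}\to\beta_k,\qquad \frac1{\ep_n}\frac d{dt}Z_k(u)\Big|_{t_n}\to\xi_k .
\end{equation}

The next result says that the value of $\alpha_k$ determines the sign of its derivative. It plays the role of the one-dimensional kernel argument of Hale and Raugel~\cite{HR}.

\begin{prop}\label{prop:shape}
Let $v_n$ be a radial slow sequence with $\beta_k\ne0$. Let $v_n'$ be either a radial slow sequence with $\beta_k\beta_k'<0$, or a sequence in $\omega$ tending to $U$. Then $\alpha_k(v_n)\ne\alpha_k(v_n')$ for $n$ large.
\end{prop}
\begin{proof}
Assume that equality holds along a subsequence. Let $\hat z_n,\hat z_n'$ be given by Proposition~\ref{prop:sym}. If $v_n'\in\omega$, we set $\ep_n'=0$ and let $\hat z_n'$ be the center of its $k$-th cell. Translate so that $z_k=0$, and choose a ray from $0$ which contains no contact point. Define
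$$w_n=v_n^k(\hat z_n+\cdot)-v_n'^{\,k}(\hat z_n'+\cdot),\qquad \delta_n=\sup_{\text{ray}}|w_n|+\ep_n+\ep_n' .$$
By Proposition~\ref{prop:sym}, $w_n/\delta_n$ is locally bounded away from the contact points, and radial up to $o(1)$. Since $f(s)-Ls$ is nonincreasing, Caccioppoli's inequality bounds it in $H^1_{loc}$ there.

A subsequence converges to a radial function $w$ which vanishes outside $\overline{A_k}$. Being radial, $w$ belongs to $H^1_0(A_k)$. By \eqref{Qn},
$$\mathcal Lw=\beta\zeta_k,\qquad \beta=\lim\frac{\ep_n\beta_k-\ep_n'\beta_k'}{\delta_n}.$$
Testing with $\zeta_k$ gives $\beta=0$. By the sign assumption, $\ep_n+\ep_n'=o(\delta_n)$. Moreover $w$ is a multiple of $\zeta_k$. The equality $\alpha_k(v_n)=\alpha_k(v_n')$ and the translation invariance of the integral give $\int G_k'(\psi_k)w=0$, so that $w=0$.

Thus $w_n/\delta_n\to0$ in $L^2_{loc}$ near the ray, and $\Delta|w_n|\ge-L|w_n|-o(\delta_n)$. The local boundedness estimate yields $\sup_{\text{ray}}|w_n|=o(\delta_n)$. This contradicts the definition of $\delta_n$.
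\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Proposition~\ref{prop:center}, the centers behave like a consensus system with varying weights. For such systems, rapidly increasing weights are known to provide Lyapunov functions~\cite{HT}. This suggests the following choice of $U$.

By Lemma~\ref{lem:cont}, there are $d,A>0$ such that, throughout $\omega$, touching cells satisfy $|z_k-z_l|\ge d$ and $M_k\le AM_l$. Fix $\kappa>0$ with $e^{\kappa d^2}\ge A$. The function
$$\Lambda=\sum_ke^{\kappa|z_k|^2}$$
is continuous on $\omega$. \emph{We choose $U\in\omega$ at which $\Lambda$ is maximal.} Near $U$, we extend $\Lambda$ by the formula $\sum_ke^{\kappa|Z_k|^2}$.

Let $Y_k=y_kz_k$, where $y_k=e^{\kappa|z_k|^2}/M_k$. Consider two touching cells with $D=|z_k|^2-|z_l|^2\ge0$. Then
$$2(Y_k-Y_l)\cdot(z_k-z_l)=y_k\big(D+|z_k-z_l|^2\big)-y_l\big(D-|z_k-z_l|^2\big).$$
This is clearly positive if $D\le|z_k-z_l|^2$. It is also positive otherwise, since then $y_k\ge y_l$. Proposition~\ref{prop:center} therefore applies to the $Y_k$ and to all their small perturbations. Hence there is $c>0$ such that every slow sequence satisfies
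\begin{equation}\label{lyap}
\lim\frac1{\ep_n}\frac d{dt}\Lambda(u)\Big|_{t_n}=2\kappa\sum_kM_k\,\xi_k\cdot Y_k\le-c\sum_k|\xi_k| .
\end{equation}

Suppose that $\omega\ne\{U\}$, and take small radii $\rho_n\to0$. For each $n$ there are arbitrarily late intervals $I_n=[T_n,T_n']$ such that
$$\|u(T_n)-U\|=\rho_n,\qquad \|u-U\|\le\rho_n\ \text{ on }I_n,\qquad \|u(T_n')-U\|\le\rho_n/n .$$
Let $\mathcal A_{k,n}$ be the compact set $\alpha_k(\omega\cap\{\|\cdot-U\|\le2\rho_n\})$. Recall \eqref{hest}, and that $\operatorname{dist}(u(t),\omega)\to0$. By taking $T_n\to\infty$ fast enough, we ensure that
\begin{equation}\label{late}
\sup_{t\ge T_n}\int_t^{t+1}\|h\|=o(\rho_n),\qquad \Lambda(u(T_n))\le\Lambda(U)+o(\rho_n),\qquad \big|\alpha_k(u(I_n))\setminus\mathcal A_{k,n}\big|=o(\rho_n).
\end{equation}
Set $\ell_n=\int_{I_n}\|h\|\,dt$, so that $\ell_n\ge\rho_n/2$. We call subsets of $I_n$ \emph{negligible} if the integral of $\|h\|$ over them is $o(\ell_n)$. We will show that $I_n$ itself is negligible, which is absurd.\medskip

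\textit{Step 1: most times are slow.} Let $P_+$ and $P_-$ be the spectral projections of $S$ for the parts of its spectrum above and below $1$. By Lemma~\ref{lem:lin}, there is $\nu>0$ such that a.e. on $I_n$,
$$\|P_+h(t+1)\|\ge(1+\nu)\|P_+h(t)\|-o(1)\|h(t)\|,\qquad \|P_-h(t+1)\|\le(1-\nu)\|P_-h(t)\|+o(1)\|h(t)\| .$$
Integrating over $I_n$ and using \eqref{late}, we get $\int_{I_n}\|P_\pm h\|=o(\ell_n)$.

Let $\mathcal G_n$ be the set of times $t\in[T_n+1,T_n']$ at which $h(t)\ne0$ and $\operatorname{dist}(h(t-1),\ker\mathcal L)\le\nu_n\|h(t-1)\|$. We discard the null set of times at which the preceding estimates fail. If $\nu_n\to0$ slowly enough, then $I_n\setminus\mathcal G_n$ is negligible by \eqref{hest} and \eqref{late}.

On $\mathcal G_n$, Lemma~\ref{lem:lin} gives $\|h(t)-h(t-1)\|=o(\|h(t-1)\|)$, and \eqref{hest} then gives $\|h(t)\|_\infty\le C\|h(t)\|$. As $\ker\mathcal L$ has finite dimension, any choice of times $t_n\in\mathcal G_n$ has a subsequence along which $u(t_n)$ is slow.\medskip

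\textit{Step 2: the centers do not move.} Denote by a dot the time derivative along $u$. By \eqref{deriv} and \eqref{lyap},
$$\dot\Lambda\le-c\sum_k|\dot Z_k|+o(1)\|h\|\quad\text{on }\mathcal G_n,$$
while $|\dot\Lambda|+\sum_k|\dot Z_k|\le C\|h\|$ on $I_n$. By \eqref{late} and the choice of $T_n'$, we have $\int_{I_n}\dot\Lambda\ge-o(\rho_n)$. Therefore
\begin{equation}\label{Zsmall}
\int_{I_n}|\dot Z_k|\,dt=o(\ell_n)\quad\text{for all }k .
\end{equation}
Removing another negligible set from $\mathcal G_n$, we may assume that all the slow sequences drawn from it are radial.\medskip

\textit{Step 3: the shapes do not move.} Fix $k$ and $\delta>0$, and let $E_n=\{t\in\mathcal G_n\mid|\dot\alpha_k|\ge\delta\|h\|\}$. By Proposition~\ref{prop:shape} and \eqref{deriv}, two facts hold for $n$ large. The function $\alpha_k(u(t))$ takes no value of $\mathcal A_{k,n}$ on $E_n$. And $\dot\alpha_k$ has the same sign at any two times of $E_n$ at which $\alpha_k$ has the same value.

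Now $t\mapsto\alpha_k(u(t))$ is Lipschitz on $I_n$. Almost every level is attained finitely many times, with nonzero derivatives of alternating signs. The number of these times lying in $E_n$ thus exceeds the number of the others by at most one, and it is zero for levels in $\mathcal A_{k,n}$. By the area formula and \eqref{late},
$$\int_{E_n}|\dot\alpha_k|\le\big|\alpha_k(u(I_n))\setminus\mathcal A_{k,n}\big|+\int_{I_n\setminus E_n}|\dot\alpha_k|\le(\delta+o(1))\ell_n .$$
Since $\delta$ is arbitrary, we conclude that
\begin{equation}\label{asmall}
\int_{I_n}|\dot\alpha_k|\,dt=o(\ell_n)\quad\text{for all }k .
\end{equation}

Finally, \eqref{ker} and \eqref{deriv} imply that $\|h\|\le C\sum_k(|\dot Z_k|+|\dot\alpha_k|)$ on $\mathcal G_n$ for $n$ large. Together with \eqref{Zsmall} and \eqref{asmall}, this gives $\ell_n=o(\ell_n)$, a contradiction. Hence $\omega=\{U\}$, and the core converges uniformly to $U$.

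The original solution is the sum of its core and of its truncation at the level $p$, minus $p$. Theorem~\ref{th:main} therefore follows from Theorem~\ref{th:terrace}$(i)$. \qed

\end{document}
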